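\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}}

\title{A rotation identity and quantization of\\ affine Cremmer--Gervais $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Samsonov, Stolin and Tolstoy on the
quantization of affine Cremmer--Gervais $r$-matrices. The two opposite
coproducts of the twist differ by a shift of indices, and the cocycle equation
follows from this by one application of $\mathcal R\Delta=\Delta^{\op}\mathcal R$.
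Both affine types and the constant twist are treated at once.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the explicit quantization of two Lie
bialgebra structures on $\mathfrak{sl}_N[u]$. Every Lie bialgebra has a
quantization \cite{EK}, but closed formulas are known only for special
families. For the Belavin--Drinfeld structures \cite{BD} on simple Lie algebras
they were given in \cite{ESS} and \cite{IO}. Samsonov, Stolin and Tolstoy
\cite{SST} carried the Cremmer--Gervais case over to polynomial Lie algebras;
see also \cite{KPSST}.

We first recall the objects involved. Let $\g=\mathfrak{sl}_N$, $N\ge2$, let
$\h$ be its diagonal subalgebra, and let $E_{ij}$ be the matrix units. Denote by
$\Omega$ the Casimir two-tensor of the trace form and by $\Omega_0$ its
component in $\h\otimes\h$. A solution of the classical Yang--Baxter equation
is \emph{quasi-trigonometric} if
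\[
X(u,v)-\frac{v\,\Omega}{u-v}
\]
is a polynomial. It then defines the cobracket
$a\mapsto[X(u,v),a(u)\otimes1+1\otimes a(v)]$ on $\g[u]$. A \emph{twist} of a
Hopf algebra is an invertible two-tensor $F$ with
$(\varepsilon\otimes\id)F=(\id\otimes\varepsilon)F=1$ which satisfies the
cocycle equation
\begin{equation}\label{cocycle}
F^{12}F^{12,3}=F^{23}F^{1,23}.
\end{equation}
Here and below $F^{12,3}=(\Delta\otimes\id)F$,
$F^{21,3}=(\Delta^{\op}\otimes\id)F$ and $F^{1,23}=(\id\otimes\Delta)F$.

The main result of \cite{SST} (Section 4 and Theorems 2 and 3 there) states that
two explicit products of $q$-exponentials are twists of $U_q(\g[u])$, and that
they quantize two quasi-trigonometric solutions, called affine Cremmer--Gervais
I and II. We prove it in Theorems \ref{twist} and \ref{main}, with a misprint
corrected as explained in Remark \ref{misprint}. The rational $r$-matrices for
$\mathfrak{sl}_3$, which are a separate topic of \cite{SST}, are not considered.

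In \cite{SST} the first twist is transported from $U_q(\mathfrak{gl}_{N+1})$
along an isomorphism of quantum seaweed algebras, and (\ref{cocycle}) is
imported from \cite{ESS,IO}. The proofs of such cocycle equations known to us
are of two kinds. The first kind, used in \cite{ESS} after \cite{ABRR} and
adapted in \cite{ES,Ne}, introduces two operators on three-tensors. One proves
that they commute, that they have at most one normalized common fixed point, and
that each side of (\ref{cocycle}) is such a point. The second kind establishes a
two-index family of Yang--Baxter relations between the factors of $F$, with
Cartan corrections, and then reorders the product by induction. This is done in
\cite{JKOS} for elliptic twists, sketched in \cite{IO}, and carried out in
\cite{BRT} for the constant Cremmer--Gervais twist.

Our proof takes from \cite{ESS} the shift endomorphism, the product form of the
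twist and one of the two equations for three-tensors. It also uses a regrouping
of factors like the one in the inductive step of \cite[Section 2.4]{JKOS}. The
simplification comes from reading this regrouping as a relation between
$F^{12,3}$ and $F^{21,3}$, the \emph{rotation identity} (\ref{rotation}). The
equation for three-tensors then takes one line, and iterating it gives
(\ref{cocycle}). The second operator, the commutation and uniqueness lemmas and
the Yang--Baxter relations all drop out. Seaweed algebras, dynamical parameters
and relations between root vectors are not needed either.

\section{A quantum loop algebra and its shift endomorphism}

We work over $\mathbb C[[\hbar]]$ with $q=e^{\hbar}$; algebras and tensor
products are $\hbar$-adically complete. For $i\in\mathbb Z/N$ let
$\epsilon_i\in\h^*$ be the $i$-th diagonal entry, and put
$\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $k_i=q^{E_{ii}-E_{i+1,i+1}}$. The
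algebra $U=U_q(\widehat{\mathfrak{sl}}_N)$, taken at central charge zero as in
\cite{SST}, is generated by the commutative space $\h$ and by $e_i,f_i$
($i\in\mathbb Z/N$). The relations are
\[
[x,e_i]=\alpha_i(x)e_i,\qquad [x,f_i]=-\alpha_i(x)f_i,\qquad
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q-q^{-1}}
\]
for $x\in\h$, together with the $q$-Serre relations of type $A_{N-1}^{(1)}$.
The elements of $\h$ are primitive, and
\[
\Delta(e_i)=e_i\otimes1+k_i^{-1}\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes k_i+1\otimes f_i .
\]
Omitting the generator $f_0$ gives the Hopf subalgebra $U_q(\g[u])$, and
omitting $e_0$ as well gives $U_q(\g)$. Let $B$ be the Hopf subalgebra generated
by $\h$ and all $e_i$. By the triangular decomposition, the relations among
these generators listed above form a presentation of $B$.

Extend the matrix units to all integer indices by $E_{i+N,j+N}=E_{ij}$ and
$E_{i,j+N}=uE_{ij}$. Modulo $\hbar$ the algebra $U$ becomes
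$U(\g[u,u^{-1}])$, with $e_i=E_{i,i+1}$ and $f_i=E_{i+1,i}$. The rule
$\sigma(E_{ij})=E_{i+1,j+1}$ defines an automorphism $\sigma$ of the loop
algebra, whose restriction to $\h$ has order $N$.

Fix any subset $\Gamma\subset\{1,\dots,N-1\}$. The two affine types will
correspond to
\[
\Gamma_{\rm I}=\{1,\dots,N-1\},\qquad \Gamma_{\rm II}=\{2,\dots,N-1\}.
\]
Define $T:B\to B$ by
\[
T|_{\h}=\sigma,\qquad T(e_i)=e_{i+1}\ \ (i\in\Gamma),\qquad
T(e_i)=0\ \ (i\notin\Gamma).
\]
Each defining relation goes to a defining relation or to zero, and
$\Delta T=(T\otimes T)\Delta$ holds on the generators. Thus $T$ is a Hopf
endomorphism. Since $0\notin\Gamma$, the map $\pi=T^N$ fixes $\h$ and kills all
$e_i$. We write $T_1$ and $\pi_1$ for these maps acting on the first factor of a
tensor.

We shall use the universal $R$-matrix $\mathcal R$ of the finite type algebra
$U_q(\g)$ \cite{D,KT}. Its inverse $G=\mathcal R^{-1}$ satisfies
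\begin{equation}\label{axioms}
G^{12,3}=G^{23}G^{13},\qquad G^{1,23}=G^{12}G^{13},\qquad
G\,\Delta^{\op}(x)=\Delta(x)\,G
\end{equation}
for $x\in U_q(\g)$. Moreover $G=q^{-\Omega_0}\Theta$, where $\Theta-1$ is a
series of tensors whose first factor is a nonempty word in $e_1,\dots,e_{N-1}$
and whose second factor is a nonempty word in $f_1,\dots,f_{N-1}$. Put
$G_k=T_1^k(G)$.

\begin{proposition}\label{G}
For $k\ge1$ we have $G_k^{12,3}=G_k^{23}G_k^{13}$ and
$G_k^{1,23}=G_k^{12}G_k^{13}$, and $G_k$ commutes with
$\sigma^kx\otimes1+1\otimes x$ for all $x\in\h$. Further,
\begin{equation}\label{exchange}
G_1\,T_1(\Delta^{\op}x)=T_1(\Delta x)\,G_1\qquad(x\in B).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to check (\ref{exchange}) on generators. All the assertions are then
images of (\ref{axioms}) under powers of $T$, except (\ref{exchange}) for
$x=e_0$. As $e_0$ commutes with $f_1,\dots,f_{N-1}$, we have
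$G(1\otimes e_0)=q^{-\Omega_0}(1\otimes e_0)\Theta=(k_0^{-1}\otimes e_0)G$.
Apply $T_1$ and recall that $Te_0=0$.
\end{proof}

\section{Cartan part of the twist}

Let $[m]\in\{0,\dots,N-1\}$ be the residue of $m$ modulo $N$. The Cartan part of
the Cremmer--Gervais $r$-matrix \cite{GG,SST} can be written as
\[
r_0=\sum_{i,j=1}^N\Bigl(\frac{N-1}{2N}-\frac{[j-i]}{N}\Bigr)
E_{ii}\otimes E_{jj}\ \in\ \h\otimes\h .
\]
The coefficients depend only on $[j-i]$. We also have
$[j-i]+[i-j]=N(1-\delta_{ij})$ and $[j-i]+[i-1-j]=N-1$. These three facts give,
in turn,
\begin{equation}\label{r0}
(\sigma\otimes\sigma)r_0=r_0,\qquad r_0-\Omega_0=-r_0^{21},\qquad
(\sigma\otimes\id)(r_0-\Omega_0)=r_0 .
\end{equation}
Put $C=q^{r_0}$ and $C_k=T_1^k(C)$, so that $C_N=C_0=C$.

\begin{proposition}\label{C}
For $k\ge1$ we have $C_k\,\pi_1(G_k)=C_{k-1}$, and $C^{12}C_k^{13}$ commutes
with $G_k^{23}$.
\end{proposition}

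\begin{proof}
By (\ref{r0}), $C_k\,\pi_1(G_k)=T_1^k(q^{r_0-\Omega_0})=C_{k-1}$. If
$r_0=\sum a\otimes b$, then also $r_0=\sum\sigma^ka\otimes\sigma^kb$. Hence the
exponent of $C^{12}C_k^{13}$ is
$\sum\sigma^ka\otimes(\sigma^kb\otimes1+1\otimes b)$, and Proposition \ref{G}
applies.
\end{proof}

\section{The affine Cremmer--Gervais twist}

Consider the finite product
\begin{equation}\label{F}
F=C\,G_NG_{N-1}\cdots G_1\ \in\ B\otimes U_q(\g).
\end{equation}

\begin{theorem}\label{twist}
For every $\Gamma$, the element $F$ is a twist of $U_q(\g[u])$, and hence of $U$.
\end{theorem}

\begin{proof}
Each factor of $F$ is invertible and satisfies the counit conditions. Since
$G_{N+1}=\pi_1(G_{N+1})$, Proposition \ref{C} gives $T_1(CG_N)=C$. Therefore
\begin{equation}\label{recursion}
F=T_1(F)\,G_1 .
\end{equation}
Now compare the two coproducts
\begin{align*}
F^{12,3}&=C^{23}C^{13}\;G_N^{23}G_N^{13}\;G_{N-1}^{23}G_{N-1}^{13}\cdots
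G_1^{23}G_1^{13},\\
F^{21,3}&=C^{23}C^{13}\;G_N^{13}G_N^{23}\;G_{N-1}^{13}G_{N-1}^{23}\cdots
G_1^{13}G_1^{23}.
\end{align*}
In the second line $T_1$ turns $C^{13}G_N^{13}$ into $C^{13}$, raises the index
of every other $G_k^{13}$ by one, and fixes the remaining factors. The outcome
is the first line without its last factor. This is the rotation identity
\begin{equation}\label{rotation}
F^{12,3}=T_1(F^{21,3})\,G_1^{13}.
\end{equation}
Let $L=F^{12}F^{12,3}$. By (\ref{recursion}), (\ref{rotation}) and
(\ref{exchange}),
\begin{equation}\label{key}
L=T_1(F^{12})\,G_1^{12}\,T_1(F^{21,3})\,G_1^{13}
=T_1(F^{12}F^{12,3})\,G_1^{12}G_1^{13}=T_1(L)\,G_1^{1,23}.
\end{equation}
Using (\ref{key}) $N$ times we get
\begin{equation}\label{iterate}
L=\pi_1(L)\,G_N^{1,23}\cdots G_1^{1,23}.
\end{equation}
It remains to find $\pi_1(L)$. By Proposition \ref{C} we have $\pi_1(F)=C$ and
\[
C^{12}C_k^{13}\cdot G_k^{23}\,\pi_1(G_k^{13})=G_k^{23}\cdot C^{12}C_{k-1}^{13}.
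\]
Taking $k=N,\dots,1$ in turn, we obtain
\[
\pi_1(L)=C^{23}\,C^{12}C_N^{13}\;G_N^{23}\pi_1(G_N^{13})\cdots
G_1^{23}\pi_1(G_1^{13})=F^{23}C^{12}C^{13}=F^{23}C^{1,23}.
\]
So (\ref{iterate}) reads $L=F^{23}F^{1,23}$.
\end{proof}

The step (\ref{key}) is analogous to the derivation of a difference equation
from the exchange and cyclicity axioms for form factors \cite{Sm}.

Next we write $F$ in the form used in \cite{SST}. Put $e_{i,i+1}=e_i$ and
$e_{i+1,i}=f_i$. For $1\le i<j\le N+1$ with $1<j-i<N$ define
\[
e_{ij}=e_{i,j-1}e_{j-1}-q\,e_{j-1}e_{i,j-1},\qquad
e_{ji}=f_{j-1}e_{j-1,i}-q^{-1}e_{j-1,i}f_{j-1}.
\]
These elements reduce to $E_{ij}$ and $E_{ji}$ modulo $\hbar$, and $e_{i,N+1}$
is the affine root vector $e_{i1}^{(1)}$ of \cite{SST}. For $i<j$ and
$\beta=\epsilon_i-\epsilon_j$ set
\[
e'_{ij}=e_{ij}\,q^{(\beta\otimes\id)r_0},\qquad
e'_{ji}=q^{-(\id\otimes\beta)r_0}\,e_{ji}.
\]
Let $\exp_q(x)=\sum_{n\ge0}x^n/(n)_q!$, where $(n)_q=(1-q^n)/(1-q)$. An arrow
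will indicate a product over pairs $1\le i<j\le N$ in the order
$(1,2),(1,3),(2,3),(1,4),\dots$. The product formula for $\mathcal R$ \cite{KT},
written for the reverse order and inverted, is
\[
\Theta=\;\uparrow\!\prod\exp_{q^2}\bigl(-(q-q^{-1})\,e_{ij}\otimes e_{ji}\bigr).
\]

\begin{proposition}\label{explicit}
We have $F=R^{(N-1)}\cdots R^{(1)}\,q^{r_0}$, where
\begin{equation}\label{Rk}
R^{(k)}=\;\uparrow\!\!\!\prod_{\{i,\dots,j+k-2\}\subset\Gamma}
\exp_{q^2}\bigl(-(q-q^{-1})\,e'_{i+k,j+k}\otimes e'_{ji}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Conjugation by $q^{r_0-\Omega_0}=q^{-r_0^{21}}$ takes $e_{ij}\otimes e_{ji}$ to
$e'_{ij}\otimes e'_{ji}$. By (\ref{r0}), $T^k(e'_{ij})$ equals $e'_{i+k,j+k}$ if
$\{i,\dots,j+k-2\}\subset\Gamma$, and it vanishes otherwise. Hence
$C_kG_k=T_1^k(q^{r_0-\Omega_0}\Theta)=R^{(k)}C_{k-1}$. Insert this in (\ref{F})
for $k=N,\dots,1$, and note that $R^{(N)}=1$.
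\end{proof}

For $\Gamma=\Gamma_{\rm I}$ the condition in (\ref{Rk}) is $j\le N+1-k$, and $F$
is the affine twist of \cite[Section 4]{SST} reduced to $\mathfrak{sl}_N$. For
$\Gamma=\{1,\dots,N-2\}$ it is the constant Cremmer--Gervais twist of $U_q(\g)$.
Raising all indices of the latter by one fixes $r_0$ and yields $F$ for
$\Gamma_{\rm II}$, which is therefore the twist of \cite[Theorem 3]{SST}.

To pass to $U_q(\mathfrak{gl}_N[u])$, adjoin the central primitive element
$I=\sum E_{ii}$. The Cartan part used in \cite{SST} is then
$r_0+I\otimes I/2N$. This multiplies $F$ by the central symmetric twist
$q^{I\otimes I/2N}$, so Theorem \ref{twist} covers this case too.

\begin{remark}\label{misprint}
Section 4 of \cite{SST} prints $\exp_{q^{-2}}((q-q^{-1})x)$ where (\ref{Rk}) has
its inverse $\exp_{q^2}(-(q-q^{-1})x)$. We read this as a misprint. The inverse
is what appears in \cite{IO} and in the $\mathfrak{sl}_3$ twist of
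\cite[Section 5.2]{SST}, and the printed version would give the wrong sign to
the last sum in (\ref{X}) below.
\end{remark}

\section{From twists to $r$-matrices}

\subsection{The $r$-matrices attached to the triples}

The two solutions are specified in \cite{SST} through Lagrangian subalgebras, so
we recall that description from \cite[Sections 3 and 4]{KPSST}. Let
$\langle f,g\rangle$ be the constant term of $\mathrm{tr}(fg)$. Equip
$\mathfrak d=\g((u^{-1}))\oplus\g$ with the form
$\langle f,g\rangle-\langle a,b\rangle$ on pairs $(f,a)$, $(g,b)$. The
subalgebra $V=\{(f,f(0)):f\in\g[u]\}$ is isotropic, and it is complementary to
$\g[[u^{-1}]]\oplus0$.

Quasi-trigonometric solutions $X$ correspond bijectively to the Lagrangian
subalgebras $W\subset\mathfrak d$ which are complementary to $V$ and contain
$u^{-n}\g[[u^{-1}]]\oplus0$ for some $n$. To state the rule, expand $X$ in
powers of $v/u$, and for $y\in\g[[u^{-1}]]$ put
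$X(y)=(\id\otimes\langle y,\cdot\rangle)X$. Then $X(y)$ is the first component
of the unique element of $W$ congruent to $(y,0)$ modulo $V$.

Let $P_i$ and $P_i^-$ be the upper and lower block triangular subalgebras of
$\g$ with blocks of sizes $i$ and $N-i$. A triple $(S_1,S_2,\phi)$ consists of
two parabolic subalgebras and an isometric isomorphism $\phi$ of their Levi
parts. It defines the subalgebra $\mathfrak l\subset S_1\oplus S_2$ of pairs
whose Levi components are related by $\phi$. With
$d=\mathrm{diag}(1,\dots,1,u^{-1})$ set
\begin{equation}\label{W}
W=\{(dfd^{-1},b):\ f\in\g[[u^{-1}]],\ (f(\infty),b)\in\mathfrak l\}.
\end{equation}
This subalgebra is complementary to $V$ exactly when $\mathfrak l$ is
transversal to the subalgebra given by $(P_{N-1},P_{N-1},\id)$. In that case the
corresponding $X$ is the solution attached to the triple. Let $s$ be the
permutation matrix with $sE_{ij}s^{-1}=E_{i+1,j+1}$, indices being read modulo
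$N$ here. The triples of \cite[Propositions 2 and 3]{SST} are
\[
\text{type I: }\ (\g,\g,\Ad s),\qquad\quad
\text{type II: }\ (P_1^-,P_{N-1}^-,\Ad s^{-1}).
\]

With $a\wedge b=a\otimes b-b\otimes a$, and with loop variables $u$ and $v$ in
the first and second factors, define
\begin{equation}\label{X}
X_\Gamma=\frac{v\,\Omega}{u-v}+r_0+\sum_{i<j}E_{ji}\otimes E_{ij}
+\sum_{k\ge1}\ \sum_{\substack{i<j\\ \{i,\dots,j+k-2\}\subset\Gamma}}
E_{ji}\wedge E_{i+k,j+k},
\end{equation}
where $1\le i<j\le N$ in both sums.

\begin{proposition}\label{classical}
Every $X_\Gamma$ is a quasi-trigonometric solution. The triples of types I and
II define solutions, and after a permutation of the basis of $\mathbb C^N$ these
are $X_{\Gamma_{\rm I}}$ and $X_{\Gamma_{\rm II}}$.
\end{proposition}

\begin{proof}
Let $\n_\pm\subset\g$ be the strictly triangular subalgebras, and put
$\hat\n_-=\n_-+u^{-1}\g[[u^{-1}]]$. Let $\m\subset\g$ be the Levi subalgebra
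with simple roots $\alpha_i$, $i\in\Gamma$, and let $p$ be the orthogonal
projection of $\g((u^{-1}))$ onto $\m$. The space
\[
W_\Gamma=\{(\sigma f,b):\ f\in\m+\hat\n_-,\ b\in\m+\n_+,\ pf=pb\}
\]
is an isotropic subalgebra of $\mathfrak d$, because on $\m+\hat\n_-$ and on
$\m+\n_+$ the map $p$ preserves both the bracket and the form.

The classical limit of $T$ is a restriction of the linear map $\sigma p$, which
we also call $T$. Its adjoint is $T^*=p\sigma^{-1}$. Write
$y\in\g[[u^{-1}]]$ as $y_-+y_0+y_+$ according to $\hat\n_-\oplus\h\oplus\n_+$,
and form the finite sums
\[
z_-=\sum_{k\ge0}T^{*k}y_-,\qquad z_+=r_0(y_0)-y_0-\sum_{k\ge0}T^ky_+ .
\]
The last sum in (\ref{X}) is $\sum_{k\ge1}\sum_{i<j}E_{ji}\wedge T^kE_{ij}$, and
$\sigma(r_0(y_0)-y_0)=r_0(y_0)$ by (\ref{r0}). Hence
\[
X_\Gamma(y)=z_-+Tz_+,\qquad X_\Gamma(y)-y=T^*z_-+z_+ .
\]
Thus $f=\sigma^{-1}X_\Gamma(y)=\sigma^{-1}z_-+pz_+$ lies in $\m+\hat\n_-$, while
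$X_\Gamma(y)-y$ is a polynomial whose constant term $b$ lies in $\m+\n_+$. Both
$pf$ and $pb$ are equal to $T^*z_-+pz_+$. So $(X_\Gamma(y),b)$ belongs to
$W_\Gamma$, and it is congruent to $(y,0)$ modulo $V$.

It follows that $W_\Gamma+V=\mathfrak d$. Both summands are isotropic and the
form is nondegenerate, so the sum is direct and $W_\Gamma$ is Lagrangian. The
solution corresponding to $W_\Gamma$ is therefore $X_\Gamma$.

Finally, $\sigma=\Ad(sd)$. Conjugating both components by $s^{-1}$ turns
$W_\Gamma$ into the subalgebra (\ref{W}) of the triple
$(\m+\n_-,\ s^{-1}(\m+\n_+)s,\ \Ad s^{-1})$. For $\Gamma_{\rm II}$ this is the
triple of type II. For $\Gamma_{\rm I}$ it is $(\g,\g,\Ad s^{-1})$, and we
conjugate once more, by the permutation $i\mapsto N-i$ modulo $N$. This fixes
$d$ and exchanges $s^{-1}$ with $s$, giving the triple of type I.
\end{proof}

\subsection{Their quantization}

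Let $\hat{\mathcal R}$ be the universal $R$-matrix of $U$ \cite{D,TK}. It is a
formal series in the grading $\deg e_0=-\deg f_0=1$ of the first factor, and
\[
\hat{\mathcal R}=1+\hbar\Bigl(\Omega_0+2\sum_{i<j}E_{ij}\otimes E_{ji}
+\frac{2u\,\Omega}{v-u}\Bigr)+O(\hbar^2),
\]
where fractions are now expanded in powers of $u/v$.

\begin{theorem}\label{main}
For every $\Gamma$, the element $F^{21}\hat{\mathcal R}F^{-1}$ is a universal
$R$-matrix for the coproduct $F\Delta(\cdot)F^{-1}$, and
\[
F^{21}\hat{\mathcal R}F^{-1}=1-2\hbar\,X_\Gamma+O(\hbar^2).
\]
In particular, for $\Gamma_{\rm I}$ and $\Gamma_{\rm II}$ it quantizes the affine
Cremmer--Gervais $r$-matrices of types I and II. The twisted algebra
$U_q(\g[u])$ quantizes the corresponding Lie bialgebra structures on $\g[u]$.
\end{theorem}

\begin{proof}
Twisting preserves the axioms of a universal $R$-matrix, so the first assertion
follows from Theorem \ref{twist}. By Proposition \ref{explicit},
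$F=1+\hbar(r_0-2t)+O(\hbar^2)$ with $t=\sum E_{i+k,j+k}\otimes E_{ji}$, summed
as in (\ref{X}). Since $r_0+r_0^{21}=\Omega_0$, the coefficient of $2\hbar$ in
$F^{21}\hat{\mathcal R}F^{-1}$ is
\[
r_0^{21}+\sum_{i<j}E_{ij}\otimes E_{ji}-\Omega-\frac{v\,\Omega}{u-v}+t-t^{21}
=-X_\Gamma .
\]
Consequently the twisted coproduct of $a$ and its opposite differ, to first
order, by $2\hbar[X_\Gamma,a\otimes1+1\otimes a]$. Proposition \ref{classical}
identifies $X_{\Gamma_{\rm I}}$ and $X_{\Gamma_{\rm II}}$ with the two
Cremmer--Gervais solutions.
\end{proof}

\end{document}
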